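\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{H^{P_0}_0(\Omega)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Discreteness of transmission eigenvalues]{A short proof of the
discreteness of transmission eigenvalues for operators with constant
coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hitrik, Krupchyk, Ola and P\"aiv\"arinta proved that transmission eigenvalues
form a discrete set for a large class of semibounded operators with constant
coefficients. We give a self-contained proof of their theorem, based on one
identity and on orthogonalization of the eigenfunctions. It needs no equation
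of doubled order, no solvability theorem and no Fredholm theory. The same
argument determines when semiboundedness can be dropped, and it covers the
acoustic problem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\R^n$, a measurable potential $V$ with
\[
0<\delta\le V\le M\quad\text{a.e. in }\Omega,
\]
and a real polynomial $P_0(\xi)$ of degree $m\ge2$. We also write $P_0$ for the
operator $P_0(D)$, $D=-i\nabla$. The norm and inner product of $L^2(\Omega)$
are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\HP$ is the closure of
$C_0^\infty(\Omega)$ in the graph norm $(\|u\|^2+\|P_0u\|^2)^{1/2}$. A complex
number $\lambda$ is called a \emph{transmission eigenvalue} when there are
non-zero $v,w\in L^2_{\mathrm{loc}}(\Omega)$ solving the \emph{interior
transmission problem}
\begin{equation}\label{eq_ITP}
\begin{aligned}
(P_0-\lambda)v&=0\quad\text{in }\Omega,\\
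(P_0+V-\lambda)w&=0\quad\text{in }\Omega,\\
v-w&\in\HP.
\end{aligned}
\end{equation}

Problems of this kind entered inverse scattering theory through the work of
Kirsch \cite{Kir86} and of Colton and Monk \cite{CM}. Several reconstruction
methods may fail at transmission eigenvalues, so one wants to know that these
are rare. For the Laplacian, discreteness goes back to \cite{CKP,RS}. Hitrik,
Krupchyk, Ola and P\"aiv\"arinta \cite[Theorem 3.3]{HKOP} proved it, without
ellipticity and without any smoothness of $V$ or $\partial\Omega$, whenever
$P_0(\xi)$ is bounded from above or from below and
\begin{equation}\label{eq_growth}
\widetilde P_0(\xi):=\Big(\sum_{|\alpha|\ge0}|\partial^\alpha P_0(\xi)|^2
\Big)^{1/2}\to\infty\quad\text{as }|\xi|\to\infty.
\end{equation}
The aim of this note is to give a simpler proof of that theorem.

Two methods are in common use. The first reduces \eqref{eq_ITP} to an equation
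of order $2m$ which is quadratic in $\lambda$, and inverts it at one point by
coercivity. One then either applies the analytic Fredholm theorem, as in
\cite{HKOP}, or linearizes by means of operator square roots and applies the
spectral theory of compact operators. For the latter see \cite{HKOP2} in the
elliptic case and the recent survey \cite{CV} for the Laplacian. The second
method, due to Sylvester \cite{Syl}, constructs the resolvent of a $2\times2$
system from a priori estimates and then uses Fredholm theory. It was
simplified by Kirsch \cite{Kir16} through inf--sup conditions; see also
\cite{GVZ,NN,Rob}. These works concern elliptic operators, but they need a sign
condition on $V$ only near the boundary, a generality that we do not pursue.

Both methods invert an operator on an infinite-dimensional space. Our
observation is that this is unnecessary. It is enough to work on the span of
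finitely many eigenfunctions, where injectivity already gives invertibility.
The one estimate that is needed comes from squaring the equation for $v-w$.

The closest earlier argument is that of \cite{Syl}, from which we take the
unknowns $(v-w,v)$ and the use of Green's formula to couple the two equations.
That the appropriate space for this pair is of the type $H^2\times L^2$ can be
seen in \cite{Kir16,Rob}. Orthogonalizing a chain of eigenspaces is the
classical device of F.~Riesz \cite{Rie}.

The note is organized in the following way. Section 2 gives a direct proof of a
known compact embedding, so that nothing has to be quoted from the general
theory of constant coefficient operators. Section 3 proves the discreteness
theorem. The last two sections are complements. In Section 4 we show that,
under \eqref{eq_growth}, the only obstruction to discreteness is the one noticed
in \cite[Remark 3.2]{HKOP}, and Section 5 treats the acoustic problem.

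\section{A compact embedding}

The following fact is due to H\"ormander \cite{Hor55}. In the proof we cut off
a fundamental solution, as is done in \cite{Vai} for numerical purposes, and
take limits of normalized polynomials, as in \cite[Section 10.2]{Hor}.

\begin{lem}\label{lem_compact}
If \eqref{eq_growth} holds, then $\HP$ is compactly embedded in $L^2(\Omega)$.
\end{lem}

\begin{proof}
Let $G\in\mathcal S'(\R^n)$ have the Fourier transform $(P_0(\xi)+i)^{-1}$, and
let $\chi\in C_0^\infty(\R^n)$ be equal to $1$ on $\Omega-\Omega$. For
$u\in C_0^\infty(\Omega)$ we have $u=G*(P_0+i)u$, and in $\Omega$ this
convolution does not change when $G$ is replaced by $\chi G$. Hence
\begin{equation}\label{eq_rep}
u=\mu(D)(P_0+i)u\quad\text{in }\Omega,\qquad
\mu(\xi)=\widehat{\chi G}(\xi)=\Phi\big(P_0(\xi+\cdot)\big),
\end{equation}
where, for a real polynomial $Q$ of degree at most $m$,
\[
\Phi(Q)=(2\pi)^{-n}\int_{\R^n}\frac{\widehat\chi(-\eta)}{Q(\eta)+i}\,d\eta .
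\]
On the finite-dimensional space of such polynomials, $\Phi$ is bounded and
$\widetilde Q(0)$ is a norm. Moreover,
\begin{equation}\label{eq_Phi}
\Phi(Q)\to0\quad\text{as }\widetilde Q(0)\to\infty.
\end{equation}
Indeed, any sequence with $\widetilde Q_k(0)\to\infty$ has a subsequence along
which $Q_k/\widetilde Q_k(0)$ tends to a non-zero polynomial. Along it
$|Q_k|\to\infty$ a.e., and dominated convergence applies.

The norm of $P_0(\xi+\cdot)$ is $\widetilde P_0(\xi)$, so $\mu(\xi)\to0$ as
$|\xi|\to\infty$. Thus $\mu(D):L^2(\R^n)\to L^2(\Omega)$ is the norm limit, as
$R\to\infty$, of the operators with symbols $\mu 1_{\{|\xi|<R\}}$. These have
square integrable kernels on $\Omega\times\R^n$, so $\mu(D)$ is compact. The
lemma follows from \eqref{eq_rep} by density.
\end{proof}

\begin{rem}
In \cite{HKOP} the space $\HP$ is defined using the norm $\|P_0u\|$. This is the
same space, by H\"ormander's inequality
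\begin{equation}\label{eq_Hor}
\|u\|\le C\|P_0u\|,\quad u\in\HP.
\end{equation}
Under \eqref{eq_growth}, the inequality also follows from the lemma. If it
failed, there would be $u_k\in C_0^\infty(\Omega)$ with $\|u_k\|=1$ and
$\|P_0u_k\|\to0$. A subsequence would converge in $L^2(\R^n)$ to some $u\ne0$
with $P_0(\xi)\widehat u(\xi)=0$, although $P_0(\xi)\ne0$ a.e.
\end{rem}

\section{Discreteness in the Schr\"odinger case}

Let $(v,w)$ solve \eqref{eq_ITP} and put $u=v-w$. Then $(P_0+V-\lambda)u=Vv$,
and in particular $v\in L^2(\Omega)$. So the pair $(u,v)$ belongs to
$X=\HP\times L^2(\Omega)$ and satisfies $L(u,v)=\lambda(u,v)$, where, in the
sense of distributions,
\[
L(u,v)=(P_0u-Vv+Vu,\ P_0v).
\]
We set
\[
\|(u,v)\|_X^2=\|V^{-1/2}P_0u\|^2+\|V^{1/2}v\|^2 .
\]
Under the assumption \eqref{eq_shift} below, this is a Hilbert space norm
equivalent to the product norm of $X$.

\begin{lem}\label{lem_est}
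Suppose that
\begin{equation}\label{eq_shift}
2M\|u\|\le\|P_0u\|\quad\text{for all }u\in\HP.
\end{equation}
If $(u,v)\in X$ and $L(u,v)=(f,g)\in X$, then
\begin{equation}\label{eq_est}
\|(u,v)\|_X^2\le 4\delta^{-1}\|f\|^2+4|\langle u,g\rangle|.
\end{equation}
\end{lem}

\begin{proof}
We have $\langle P_0u,v\rangle=\langle u,g\rangle$. For
$u\in C_0^\infty(\Omega)$ this is the meaning of the equation $P_0v=g$, the
symbol being real, and it extends to $\HP$ by density. Taking squared norms in
\[
V^{-1/2}P_0u-V^{1/2}v=V^{-1/2}f-V^{1/2}u
\]
therefore gives the identity
\[
\|(u,v)\|_X^2-2\Re\langle u,g\rangle=\|V^{-1/2}f-V^{1/2}u\|^2 .
\]
The right hand side is at most $2\delta^{-1}\|f\|^2+2M\|u\|^2$, and by
\eqref{eq_shift},
\[
2M\|u\|^2\le\frac1{2M}\|P_0u\|^2\le\frac12\|(u,v)\|_X^2.\qedhere
\]
\end{proof}

\begin{thm}\label{thm_main}
Let $P_0(\xi)$ satisfy \eqref{eq_growth} and be bounded from above or from
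below on $\R^n$. Then every bounded subset of $\C$ contains only finitely many
transmission eigenvalues, and for each of them the solutions of \eqref{eq_ITP}
form a finite-dimensional space.
\end{thm}

\begin{proof}
Adding a real constant to $P_0$ translates the transmission eigenvalues and
affects neither $\HP$ nor \eqref{eq_growth}. We may thus assume that
$|P_0(\xi)|\ge2M$ on $\R^n$. Then \eqref{eq_shift} holds by Plancherel's
theorem.

Eigenvectors with distinct eigenvalues are linearly independent. So if the
theorem fails, there are linearly independent $e_1,e_2,\ldots\in X$ with
$Le_k=\lambda_ke_k$ and with $\lambda_k$ bounded. Let $E_k$ be the span of
$e_1,\dots,e_k$, let $E_0=\{0\}$, and choose a unit vector
$Y_k=(f_k,g_k)\in E_k$ orthogonal to $E_{k-1}$ in $X$. The map $L:E_k\to E_k$ is
injective by \eqref{eq_est}, so $Y_k=LU_k$ for some $U_k=(u_k,v_k)\in E_k$. The
vector $Y_k-\lambda_kU_k=(L-\lambda_k)U_k$ lies in $E_{k-1}$ and is therefore
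orthogonal to $Y_k$. Hence
\begin{equation}\label{eq_lower}
1=\langle\lambda_kU_k,Y_k\rangle_X\le|\lambda_k|\,\|U_k\|_X .
\end{equation}

On the other hand, \eqref{eq_est} gives $\|U_k\|_X^2\le C(1+\|U_k\|_X)$, so the
$U_k$ are bounded in $X$. By Lemma \ref{lem_compact}, the $u_k$ stay in a
compact subset of $L^2(\Omega)$. The $Y_k$ are orthonormal, so $f_k\to0$ weakly
in $\HP$ and $g_k\to0$ weakly in $L^2(\Omega)$. It follows that
$\langle u_k,g_k\rangle\to0$ and, again by Lemma \ref{lem_compact}, that
$\|f_k\|\to0$. Now \eqref{eq_est} shows that $\|U_k\|_X\to0$, which contradicts
\eqref{eq_lower}.
\end{proof}

\section{Symbols which are not semibounded}

It is pointed out in \cite[Remark 3.2]{HKOP} that for $D_{x_1}+\Delta_{x'}$ the
set of transmission eigenvalues is translation invariant. The same happens for
every symbol of the form $\xi_1+Q(\xi')$ in suitable linear coordinates. These
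symbols turn out to be the only exceptions to discreteness.

Here we quote one algebraic fact, \cite[Proposition 10.2.9]{Hor}: if $S$ is a
polynomial and $\widetilde S(\xi)$ does not tend to infinity with $|\xi|$, then
there is $0\ne\theta\in\R^n$ such that $S$ is constant on every line parallel
to $\theta$.

\begin{thm}
Let $P_0$ satisfy \eqref{eq_growth}.
\begin{itemize}
\item[(i)] If there is no $\theta\in\R^n$ with $\theta\cdot\nabla P_0\equiv1$,
then the conclusions of Theorem \ref{thm_main} hold.
\item[(ii)] If there is such a $\theta$, then for some constant potential $V>0$
on $\Omega$, every complex number is a transmission eigenvalue.
\end{itemize}
\end{thm}

\begin{proof}
(i) We claim that the norm of the polynomial $P_0(\xi+\cdot)-t$ tends to
infinity as $t\to+\infty$, uniformly in $\xi$. Otherwise
$P_0(\xi_k+\cdot)-t_k$ is bounded for some $\xi_k$ and some $t_k\to+\infty$.
Then $P_0(\xi_k)\to\infty$, so $|\xi_k|\to\infty$, while $\widetilde S(\xi_k)$
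is bounded for $S=|\nabla P_0|^2$. Hence $S$ is constant on all lines parallel
to some $\theta\ne0$. A sum of squares of real polynomials is constant on a line
only if each of them is, so $\nabla P_0$ is constant on these lines as well.
This means that $\theta\cdot\nabla P_0$ is a constant $c$. But $c\ne0$ is
excluded by hypothesis, and $c=0$ would make $\widetilde P_0$ constant on
$\R\theta$. The claim follows.

By \eqref{eq_Phi}, $\varepsilon(t)=\sup_\xi|\Phi(P_0(\xi+\cdot)-t)|\to0$ as
$t\to+\infty$, and \eqref{eq_rep} applied to $P_0-t$ gives
\[
\|u\|\le\varepsilon(t)\big(\|(P_0-t)u\|+\|u\|\big),\quad u\in\HP.
\]
Thus $P_0-t$ satisfies \eqref{eq_shift} for large $t$. Securing
\eqref{eq_shift} was the only use of semiboundedness in the proof of Theorem
\ref{thm_main}.

(ii) For $z\in\C$ we have
$P_0e^{iz\theta\cdot x}=e^{iz\theta\cdot x}(P_0+z)$. So multiplication by
$e^{iz\theta\cdot x}$ preserves $\HP$ and takes solutions of \eqref{eq_ITP} for
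$\lambda$ to solutions for $\lambda+z$. It remains to find one transmission
eigenvalue, and as in \cite[Lemma 4.4]{HKOP} we look at $\lambda=V/2$. By Lemma
\ref{lem_compact} and \eqref{eq_Hor}, the quotient $\|P_0u\|/\|u\|$ attains a
minimum $\kappa>0$ on $\HP\setminus\{0\}$. A minimizer satisfies
$P_0^2u=\kappa^2u$ in $\Omega$. Therefore
\[
v=(P_0+\kappa)u,\qquad w=(P_0-\kappa)u
\]
solve \eqref{eq_ITP} with $V=2\kappa$ and $\lambda=\kappa$. They are non-zero by
\eqref{eq_Hor} applied to $P_0\pm\kappa$.
\end{proof}

\begin{rem}
Part (i) applies to every symbol which satisfies \eqref{eq_growth} and has a
real critical point, for instance to that of the wave operator.
\end{rem}

\section{Discreteness in the acoustic case}

In the acoustic problem, the second equation of \eqref{eq_ITP} is replaced by
$(P_0-\lambda(1+V))w=0$. The argument of Section 3 then needs no shift of
$P_0$, and we recover \cite[Theorem 6.1]{HKOP}.

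\begin{thm}
If \eqref{eq_growth} holds, then every bounded subset of $\C$ contains only
finitely many transmission eigenvalues of the acoustic problem.
\end{thm}

\begin{proof}
Given a non-trivial solution with $\lambda\ne0$, put $u=v-w$ and
$h=-\lambda v$. Then $(P_0-\lambda(1+V))u=Vh$, so $(u,h)\in X$ is an
eigenvector, with eigenvalue $\lambda$, of
\[
L'(u,h)=\big((1+V)^{-1}(P_0u-Vh),\ P_0h\big).
\]
By \eqref{eq_Hor}, $\|\cdot\|_X$ is equivalent to the product norm. For any
$(u,h)\in X$ with $L'(u,h)=(f,g)\in X$, squaring as in Lemma \ref{lem_est} gives
\[
\|(u,h)\|_X^2=\|V^{-1/2}(1+V)f\|^2+2\Re\langle u,g\rangle .
\]
This implies \eqref{eq_est} for $L'$, with other constants. The last two
paragraphs of the proof of Theorem \ref{thm_main} now apply with $L'$ in place
of $L$.
\end{proof}

\end{document}
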